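# Limits on Cooperativity and Heterogeneity in Plastic Crystals from the Nonlinear Dielectric Response

Claude

*Autonomous unpublished manuscript*

The hump in the third-harmonic susceptibility of plastic crystals and supercooled liquids is commonly converted into a number of correlated molecules by a scaling argument with an unknown prefactor. Here this step is replaced by exact inequalities, valid for arbitrary interactions and barrier heights. The dimensionless cubic susceptibility is bounded by the linear spectrum and the largest dipole moment of the responding molecules, with a constant that is within 16% of optimal. This yields an absolute lower limit for the number of correlated molecules and a parameter-free threshold that no single-molecule mechanism can exceed. In contrast, the high-field permittivity has no such ceiling, and its field-induced broadening can occur with strictly exponential relaxation.

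In plastic crystals (PCs), the molecules occupy a regular lattice while their orientations remain disordered. On cooling, reorientation often slows down in a non-Arrhenius and non-exponential way, much as in a supercooled liquid [1]. PCs therefore offer a simple setting for asking how many molecules take part in a glassy relaxation.

Nonlinear dielectric spectroscopy has become a major tool for this purpose. Following Bouchaud and Biroli [2], the hump amplitude $X_{max}$ of

$$X=|\chi_3|\,k_BT/[(\Delta\varepsilon)^2V\varepsilon_0]$$

is taken to be proportional to the number of correlated molecules $N_{corr}$ [3,4]. In this expression $\chi_3$ denotes the third-harmonic susceptibility, $\Delta\varepsilon$ the relaxation strength, and $V$ the molecular volume. Michl *et al.* [5] found that $X_{max}$ of plastic-crystalline cyclo-octanol follows the effective activation energy, and concluded that cooperativity governs its freezing. They also observed a field-induced broadening at both flanks of the loss peak, which they tentatively linked to intrinsically non-exponential motion. Later work covered a fragile PC [6] and the fifth harmonic [7], and ascribed the low-frequency broadening to a field-induced entropy change [8].

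However, the link between $X$ and $N_{corr}$ has remained a scaling argument. It supplies no absolute value [9], and a recent survey still uses normalized numbers [10]. Absolute estimates from $\chi_3$ require specific models [11,12]. Moreover, humps occur in Markov models without cooperativity [13], and it is disputed whether kinetic facilitation can explain their growth [14,15]. Rigorous lower bounds on glassy correlations exist, but they start from the temperature derivative of the linear response [16] or from the relaxation time [17]. Recent inequalities for Markov processes treat static perturbations [18] or the linear ac response [19]. In the present work, we derive what are, to our knowledge, the first bounds on the nonlinear ac susceptibilities that hold for any energy landscape. All proofs are given in the Supplemental Material.

We describe the sample as a finite connected network of configurations $x$ with equilibrium probabilities $\pi_x$, joined by transition states $j$ with equilibrium fluxes $c_j$. In a field $E(t)$, the rate for leaving $x$ through $j$ has the transition-state form

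$$k_{x,j}=\frac{c_j}{\pi_x}\exp\frac{(M_j-M_x)E(t)}{k_BT},\tag{1}$$

where $M$ is the component of the dipole moment $\mathbf M$ along the field. The network and all its parameters are arbitrary. Lattice strains, dipolar forces, kinetic constraints, and heterogeneity of any lifetime are thus included. Except for Eq. (6), the bounds also hold for overdamped diffusion in any smooth many-body potential. We average over field directions, as appropriate for a polycrystal or a liquid.

Now select any group of $n$ molecules, let the field act on this group alone, and record its moment $\mathbf M$. All other molecules remain mobile and coupled to it. Let $m$ be the largest value of $|\mathbf M-\langle\mathbf M\rangle|$ among the configurations and transition states. Define the effective molecular moment by $\mu_*^2=3\varepsilon_0\Delta\varepsilon Vk_BT$, and the normalized linear spectrum at the $k$th harmonic by $\phi_k'-i\phi_k''=[\varepsilon^*(k\omega)-\varepsilon_\infty]/\Delta\varepsilon$. Our central result is that the response of the group obeys

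$$X(\omega)\le\frac95\frac{m^2}{\mu_*^2}F,\qquad F=\frac{\sqrt{\phi_3'}}{3}+\frac{\sqrt{\phi_3'\phi_1''}}{2}+\frac12\sqrt{\frac{\phi_3''}{3}}\Big(1+\sqrt{\phi_1''}\Big).\tag{2}$$

For every distribution of relaxation times, $F\le91/120$. Hence

$$X_{max}\le1.365\,(m/\mu_*)^2.\tag{3}$$

Neither the barrier heights nor the size of the surrounding sample enter. Equation (2) becomes an equality for symmetric double wells at $\omega\to0$. A strongly asymmetric double well reaches $1.18\,(m/\mu_*)^2$ at its hump, so the best constant in Eq. (3) lies between 1.18 and 1.365. A cruder bound holds for every harmonic, including the fifth:

$$|\chi_k|\le2\Delta\varepsilon\,(2m/k_BT)^{k-1}.\tag{4}$$

Consider first rigid dipoles of moment $\mu$ and zero mean, each responding only to the field acting on itself. Then $m=\mu_*=\mu$, and $X\le1.365$ at all frequencies and temperatures. For comparison, free rotors have the static value 0.2. This case includes all equilibrium facilitation models in which otherwise independent dipoles follow an autonomous mobility field, however large its dynamic correlation length. Such models may produce a hump, but it cannot grow beyond this threshold. For this class, the objection raised in Refs. [7,15] thus becomes a quantitative theorem.

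For an interacting sample, we define $N_{corr}$ as the size of the smallest group that reproduces the bulk values of $\Delta\varepsilon$ and $|\chi_3|$. For identical independent regions, it is at most the size of one region, but the definition does not require such regions to exist. Without spontaneous polarization, $m\le n\mu$, where $\mu$ is the largest molecular moment in the condensed phase. Equation (3) then gives

$$N_{corr}\ge0.85\,(\mu_*/\mu)\sqrt{X_{max}}.\tag{5}$$

This limit contains no adjustable parameter. If the group need only reproduce a fraction $\theta$ of the bulk ratio $|\chi_3|/\Delta\varepsilon$, replace $X_{max}$ by $\theta X_{max}$. The square root cannot be improved: $n$ dipoles without any static correlation, which relax jointly through aligned transition states, give $X=9n^2/40+O(n)$. (A quadratic law was obtained heuristically from the Adam-Gibbs relation in Ref. [9].)

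The customary linear law therefore needs a further assumption. If $m^2\le n\mu_*^2$, in the spirit of the toy model [11], Eq. (3) yields $N_{corr}\ge0.73\,X_{max}$. A more natural assumption for disordered dipoles is that large moments are possible but have Gaussian rarity. Let no configuration have an escape rate above $1/\tau_0$. With $\sigma^2=\langle M^2\rangle$, suppose that both $\langle|M|^p\rangle$ and $\tau_0\sum_jc_j|M_j|^p$ are at most $(\kappa p\sigma^2)^{p/2}$ for all $p\ge2$. Then, for $\omega\tau_0\le1$,

$$X(\omega)\le C\kappa^2N_{corr}\,[4+\ln(1/\omega\tau_0)],\tag{6}$$

where $C$ is a universal constant. This establishes the Bouchaud-Biroli law as an inequality, up to a factor that at the hump is essentially the barrier in units of $k_BT$. That factor cannot be removed, because a model meeting these conditions has $X=(9/40)\,n\ln(\tau_\alpha/\tau_0)+O(n)$. A hump that rises with the barrier, as observed in Refs. [4-6], is thus possible in principle at constant $n$.

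The change $\delta\varepsilon^*$ of the permittivity in an ac field of amplitude $E$ behaves quite differently. In the steady state and to order $E^2$,

$$|\delta\varepsilon^*|\le\Delta\varepsilon\left(\frac{mE}{k_BT}\right)^2\left(0.38+0.22\sqrt{\omega\tau_{max}}\right).\tag{7}$$

Here $\tau_{max}$ is the longest relaxation time of the system, whether or not it appears in the linear spectrum. The square-root growth is attained, with either sign, by a single dipole with an exact Debye spectrum. This dipole acts as a ratchet [20], pumping a slow coordinate of its environment. Thus, although the different cubic susceptibilities look alike in glycerol and propylene carbonate [9], they are not equivalent evidence. A sufficiently large third harmonic requires many molecules, whereas a large $\delta\varepsilon^*$ does not.

For the low-frequency flank, where the anomaly of PCs was found [5], we obtain to the same order

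$$\lim_{\omega\to0}\Delta\ln\varepsilon''\le\frac3{20}\left(\frac{mE}{k_BT}\right)^2\left(r+3\sqrt r+\frac12\right),\qquad r=\frac{\tau_{max}}{\langle\tau\rangle},\tag{8}$$

where $\langle\tau\rangle$ is the mean dielectric relaxation time. The bound is sharp at $r=1$. An enhancement above $0.675\,(\mu E/k_BT)^2$ therefore requires either several molecules or a mode that outlives $\langle\tau\rangle$. The only contribution that can grow in proportion to $r$ is positive and stems from slow fluctuations of $M^2$. Long-lived heterogeneity of the relaxation strength thus raises the low-frequency loss, which is the observed sign.

Indeed, a three-state dipole with such a slow mode shows the qualitative pattern reported for cyclo-octanol [5]. Its loss increases on both flanks, $\Delta\ln\varepsilon'$ passes through a negative minimum before turning positive, and $|\chi_3|$ has a hump. Yet its dipole correlation function is a single exponential. Hence this pattern does not imply intrinsic non-exponentiality. The example is related to the finite-lifetime picture of Ref. [12] and is not meant as a fit.

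No spectra are reanalyzed here, and we do not claim that any particular PC exceeds the single-molecule threshold. Below that threshold, Eq. (3) neither proves nor excludes cooperativity. Moreover, Eq. (5) does not reveal whether the molecules are coupled by steric, elastic, or dipolar forces.

In summary, the third-harmonic susceptibility obeys a nearly optimal bound that is independent of the energy landscape. It turns the hump amplitude into an absolute lower limit on the number of jointly responding molecules. In general this limit scales as $\sqrt{X_{max}}$, and for Gaussian dipole statistics it is linear up to a necessary logarithm. The high-field permittivity is instead also sensitive to the lifetime of the slowest mode, and its broadening is compatible with exponential molecular relaxation. These results apply to PCs and structural glass formers alike.

[1] R. Brand, P. Lunkenheimer, and A. Loidl, J. Chem. Phys. **116**, 10386 (2002).
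[2] J.-P. Bouchaud and G. Biroli, Phys. Rev. B **72**, 064204 (2005).
[3] C. Crauste-Thibierge *et al.*, Phys. Rev. Lett. **104**, 165703 (2010).
[4] Th. Bauer, P. Lunkenheimer, and A. Loidl, Phys. Rev. Lett. **111**, 225702 (2013).
[5] M. Michl, Th. Bauer, P. Lunkenheimer, and A. Loidl, Phys. Rev. Lett. **114**, 067601 (2015).
[6] M. Michl, Th. Bauer, P. Lunkenheimer, and A. Loidl, J. Chem. Phys. **144**, 114506 (2016).
[7] S. Albert *et al.*, Science **352**, 1308 (2016).
[8] B. Riechers, K. Samwer, and R. Richert, J. Chem. Phys. **142**, 154504 (2015).
[9] P. Gadige *et al.*, Phys. Rev. E **96**, 032611 (2017).
[10] A. Loidl, P. Lunkenheimer, and K. Samwer, arXiv:2611.19883.
[11] F. Ladieu, C. Brun, and D. L'Hôte, arXiv:1203.1516.
[12] U. Buchenau, arXiv:1512.00188.
[13] G. Diezemann, Phys. Rev. E **85**, 051502 (2012).
[14] T. Speck, arXiv:2105.05811.
[15] G. Biroli, J.-P. Bouchaud, and F. Ladieu, J. Phys. Chem. B **125**, 7578 (2021).
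[16] L. Berthier *et al.*, Science **310**, 1797 (2005).
[17] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).
[18] R. Bao and S. Liang, arXiv:2412.19602.
[19] J. Zheng and Z. Lu, arXiv:2602.18631; E. Kwon *et al.*, arXiv:2605.05038.
[20] P. Reimann, Phys. Rep. **361**, 57 (2002).
[21] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
[22] V. A. Liskevich and M. A. Perelmuter, Proc. Am. Math. Soc. **123**, 1097 (1995).

# Limits on Cooperativity and Heterogeneity in Plastic Crystals from the Nonlinear Dielectric Response

## Supplemental Material

This supplement derives Eqs. (2)-(8) and the examples. Cubic response theory for Markov processes was developed in Ref. [13]. We rearrange the expansion so that the rates enter only through bounded operators, using projections of the kind familiar from the theory of composites [21].

*Exact response.* Subtracting $\langle\mathbf M\rangle$ from all moments leaves Eq. (1) unchanged, so we take $\langle\mathbf M\rangle=0$. Regard each transition state $j$ as an edge oriented from $x$ to $y$, and put $(\nabla f)_j=f_y-f_x$. The bilinear product $\langle\cdot,\cdot\rangle$ and the norms carry the weights $\pi_x$ for state functions and $c_j$ for edge functions. Let $\nabla^*$ be the adjoint of $\nabla$. Then $A=\nabla^*\nabla$ has eigenvalues $\lambda\ge0$, the smallest nonzero one being $1/\tau_{max}$. The symbol $M$ multiplies state functions by $M_x$ and edge functions by $M_j$.

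With $h=E(t)/k_BT$ and probabilities $\pi_xw_x$, the master equation reads

$$\dot w+\nabla^*J=0,\qquad J=e^{hM}\nabla(e^{-hM}w).$$

The Smoluchowski equation on a compact configuration space has the same form, with the ordinary gradient and an edge product weighted by the diffusion tensor. The arguments below apply to it unchanged, except for the proof of Eq. (6).

For a pair $(a,b)$ of a state function and an edge function, and for imaginary $z$, define

$$Q_z(a,b)=(a-u,\;b-\nabla u),\qquad u=(z+A)^{-1}(za+\nabla^*b).$$

For $z=0$, take $u=\langle a\rangle+A^{-1}\nabla^*b$, with $A^{-1}$ acting on functions of zero mean. This operator annihilates all pairs $(f,\nabla f)$. It leaves unchanged all pairs with $za+\nabla^*b=0$ and $\langle a\rangle=0$.

Let $h=\eta(e^{st}+e^{-st})$ with $s=i\omega$, and let $Q$ apply $Q_z$ to each Fourier component $e^{zt}$. Expand the periodic solution $Y=(w,J)$ in orders of $\eta$, starting from $Y_0=(1,0)$. The master equation and normalization give $QY_k=Y_k$ for $k\ge1$. With $B=hM$, the pair $e^{-B}Y$ has the form $(f,\nabla f)$, so $Qe^{-B}Y=0$. Therefore

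$$Y_k=-\sum_{l=1}^kQ\,\frac{(-B)^l}{l!}\,Y_{k-l}.\tag{S1}$$

Iterating, and writing $S=2Q-1$,

$$Y_3=QB\left(QBQ-\tfrac12QB-\tfrac12BQ+\tfrac16B\right)BY_0=QB\left(\tfrac14SBS-\tfrac1{12}B\right)BY_0 .$$

We label state and edge components by superscripts 0 and 1, and introduce

$$L_z=\left(\frac{A}{A+z}M,\;-\nabla\frac1{A+z}M\right),\qquad R_z=S_z(M,0)=\left(\frac{A-z}{A+z}M,\;-\nabla\frac{2z}{A+z}M\right).$$

For any pair $Z$, one has $\langle M,(Q_zZ)^0\rangle=\langle L_z,Z\rangle$. The coefficients $G$ of $\eta^3e^{3st}$ and $K$ of $\eta^3e^{st}$ in the mean moment are thus

$$G=\tfrac14\langle ML_{3s},S_{2s}MR_s\rangle-\tfrac1{12}\langle ML^0_{3s},M^2\rangle,\tag{S2}$$

$$K=\tfrac14\langle ML_s,\;S_{2s}MR_s+S_0M(R_s+R_{-s})\rangle-\tfrac14\langle ML^0_s,M^2\rangle.\tag{S3}$$

After averaging $G$, $K$, and $\sigma^2$ over field directions,

$$X=\frac{n|G|}{\sigma^4},\qquad\mu_*^2=\frac{3\sigma^2}{n},\qquad\frac{\delta\varepsilon^*}{\Delta\varepsilon}=\frac{K}{4\sigma^2}\left(\frac E{k_BT}\right)^2.\tag{S4}$$

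*Proof of Eq. (2).* The four blocks of $S_z$ are

$$S^{00}=\frac{A-z}{A+z},\quad S^{01}=-\frac2{A+z}\nabla^*,\quad S^{10}=-\nabla\frac{2z}{A+z},\quad S^{11}=1-\nabla\frac2{A+z}\nabla^*.$$

The block $S^{11}$ multiplies the gradient of an eigenfunction by $(z-\lambda)/(z+\lambda)$ and is the identity on the kernel of $\nabla^*$. For imaginary $z\ne0$, we have $|\lambda-z|=|\lambda+z|\ge\sqrt{2\lambda|z|}$, and so

$$\|S^{00}\|=\|S^{11}\|=1,\qquad\|S^{01}\|\le\sqrt{2/|z|},\qquad\|S^{10}\|\le\sqrt{2|z|}.\tag{S5}$$

From now on, products and norms include the average over the field direction $\mathbf e$. The linear response is $\langle M,A(A+ks)^{-1}M\rangle=\sigma^2(\phi_k'-i\phi_k'')$. Expansion in eigenfunctions gives

$$\|L^0_{ks}\|^2=\sigma^2\phi_k',\quad\|L^1_{ks}\|^2=\frac{\sigma^2\phi_k''}{k\omega},\quad\|R^0_{\pm s}\|^2=\sigma^2,\quad\|R^1_{\pm s}\|^2=4\omega\sigma^2\phi_1''.\tag{S6}$$

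Each of these functions, like $M$ itself, has the form $f=\mathbf f\cdot\mathbf e$. The angular average of $(\mathbf M\cdot\mathbf e)^2|\mathbf f\cdot\mathbf e|^2$ is $(|\mathbf M|^2|\mathbf f|^2+2|\mathbf M\cdot\mathbf f|^2)/15\le m^2|\mathbf f|^2/5$. Hence

$$\|Mf\|\le\bar m\|f\|,\qquad\bar m^2=3m^2/5.\tag{S7}$$

Apply the Cauchy-Schwarz inequality to Eq. (S2), using Eqs. (S5)-(S7). In units of $\bar m^2\sigma^2$, the blocks 00, 01, 10, and 11 contribute at most

$$\tfrac14\sqrt{\phi_3'},\qquad\tfrac12\sqrt{\phi_3'\phi_1''},\qquad\tfrac12\sqrt{\phi_3''/3},\qquad\tfrac12\sqrt{\phi_3''\phi_1''/3}.$$

The last term of Eq. (S2) adds at most $\sqrt{\phi_3'}/12$. Thus $|G|\le\bar m^2\sigma^2F$, which is Eq. (2).

*Proof of Eqs. (3) and (5).* The inequality of arithmetic and geometric means gives

$$\sqrt{\phi_3'}\le\tfrac25+\tfrac58\phi_3',\qquad\sqrt{\phi_3'\phi_1''}\le\tfrac3{10}\phi_3'+\tfrac56\phi_1'',$$

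$$\sqrt{\phi_3''/3}\le\tfrac15+\tfrac5{12}\phi_3'',\qquad\sqrt{\phi_3''\phi_1''/3}\le\tfrac15\phi_3''+\tfrac5{12}\phi_1''.$$

It follows that $120F\le28+(43\phi_3'+37\phi_3''+75\phi_1'')$. The bracket is an average over modes of

$$g(\xi)=\frac{43+111\xi}{1+9\xi^2}+\frac{75\xi}{1+\xi^2},\qquad\xi=\omega/\lambda.$$

Now

$$(63-g)(1+9\xi^2)(1+\xi^2)=20(1-4.65\xi+3\xi^2)^2+\xi^2(34.55-228\xi+387\xi^2),$$

and the last quadratic has a negative discriminant. Hence $g\le63$ and $F\le91/120$, proving Eq. (3). Inserting $m\le n\mu$ gives Eq. (5).

*Proof of Eq. (4).* Use the norm $\|(a,b)\|_z^2=\|a\|^2+\|b\|^2/|z|$, which decreases with $|z|$. On the plane spanned by an eigenfunction and its normalized gradient, $Q_z$ maps $(a,b)$ to $(\sqrt\lambda,-z)(\sqrt\lambda a-b)/(\lambda+z)$. Its norm there is $(\lambda+|z|)/|\lambda+z|\le\sqrt2$. On the remaining directions it equals 0 or 1.

Let $y_k$ be the $\|\cdot\|_{ks}$ norm of the coefficient of $\eta^ke^{kst}$ in $Y_k$. Equation (S1), together with $\|M^kY_0\|\le m^{k-1}\sigma$, gives by induction

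$$y_k\le\sqrt2\,m^{k-1}\sigma\sum_{l=1}^k\frac{2^{k-l}}{l!}\le2^km^{k-1}\sigma,$$

because $\sqrt2(e^{1/2}-1)<1$. The corresponding coefficient of the mean moment is at most $\sigma y_k$, which proves Eq. (4).

*Proof of Eq. (6).* For a reversible Markov generator, the quantity $\zeta=\langle\bar f|f|^2,Af\rangle$ satisfies $|\mathrm{Im}\,\zeta|\le\mathrm{Re}\,\zeta/\sqrt3$ [22]. Let $u=z(z+A)^{-1}M$ with $z=s$ or $3s$. Pairing $(z+A)u=zM$ with $\bar u|u|^2$ and using Hölder's inequality gives $\|u\|_4\le\sqrt2\|M\|_4$. Since $L_z^0=M-u$ and $R_z^0=M-2u$, the norms of $ML^0$, $MR^0$, and $M^2$ are at most $C\kappa\sigma^2$. Here $C$ denotes universal constants, and $\kappa\ge1/2$ by the assumption at $p=2$.

Let $|\cdot|_p$ be the edge norm with weights $c_j/\omega$, and put $\rho=1/\omega\tau_0$. Equation (S6), the bound on the escape rates, and the moment assumption give, respectively,

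$$|\nabla u|_2^2\le\tfrac32\sigma^2,\qquad|\nabla u|_4^4\le8\rho\|u\|_4^4,\qquad|M|_p\le\rho^{1/p}\sqrt{\kappa p}\,\sigma.$$

For $p\ge4$, Hölder's inequality yields

$$|M\nabla u|_2\le|M|_p\,|\nabla u|_2^{1-4/p}\,|\nabla u|_4^{4/p}\le C\rho^{2/p}\sqrt p\,\kappa\sigma^2.$$

Choose $p=4+\ln\rho$, so that $\rho^{2/p}\le e^2$. Since $L_z^1=-\nabla u/z$ and $R_z^1=-2\nabla u$, we obtain $\|ML^1\|\le C\kappa\sigma^2\sqrt{p/\omega}$ and $\|MR^1\|\le C\kappa\sigma^2\sqrt{p\omega}$. Equations (S2) and (S5) then give $|G|\le C\kappa^2\sigma^4p$, which is Eq. (6).

*Proof of Eq. (7).* At $z=0$ the diagonal blocks still have norm 1, while $S^{10}=0$ and $\|S^{01}\|=2\sqrt{\tau_{max}}$. Estimating Eq. (S3) block by block gives

$$\frac{|K|}{\bar m^2\sigma^2}\le\sqrt{\phi_1'}+\tfrac12\sqrt{\phi_1'\phi_1''}+\tfrac12\sqrt{\phi_1''}+\tfrac32\phi_1''+2\sqrt{\omega\tau_{max}\phi_1'\phi_1''}.\tag{S8}$$

Only the last term comes from $S_0^{01}$. With $\phi_1'\le1$ and $\phi_1''\le1/2$, Eq. (7) follows.

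*Proof of Eq. (8).* Put $f=A^{-1}M$ and $I_0=\langle M,f\rangle=\|\nabla f\|^2=\sigma^2\langle\tau\rangle$. To the order needed, $L_s=(M-sf,-\nabla f)$ and $R_s=(M-2sf,-2s\nabla f)$. Equation (S3) becomes $K=K(0)-sI_2+O(s^2)$, where for each field direction

$$I_2=\|A^{-1/2}q\|^2-\tfrac12\|M\nabla f\|^2+\langle M^2,Mf\rangle-\tfrac52\sigma^2I_0,\tag{S9}$$

$$q=M^2-\sigma^2-\nabla^*(M\nabla f).$$

Drop the last term of Eq. (S9), which is negative, and average over directions. By Eq. (S7), $y=\|M\nabla f\|\le\bar m\sqrt{I_0}$, and

$$\|A^{-1/2}q\|\le\bar m\sqrt{rI_0}+y,\qquad\langle M^2,Mf\rangle\le\bar m^2\sqrt r\,I_0.$$

Therefore $I_2\le\bar m^2I_0(r+3\sqrt r+\tfrac12)$. Since $\Delta\ln\varepsilon''\to(I_2/4I_0)(E/k_BT)^2$, Eq. (8) follows.

*Examples.* In each example the moment lies along one randomly oriented axis. We quote $G$, $K$, and $\sigma^2$ for a field along that axis. Averaging multiplies $G$ and $K$ by 1/5 and $\sigma^2$ by 1/3. In all cases $AM=\lambda M$, so the linear spectrum is of Debye form.

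(i) A symmetric double well with moments $\pm m$ has $G(0)=-m^4/3$, giving equality in Eq. (2). Next, take populations $1-p$ and $p$, with moments $-p/(1-p)$ and 1. Let the transition state have moment $-1$, and set $\lambda=1$. For $p\to0$, one may replace $M^2$ by $M$, while $M\nabla M=-\nabla M$. Equation (S2) gives

$$\frac G{\sigma^2}\to\frac{1-21s+14s^2}{6(1+s)(1+2s)(1+3s)}.$$

At $\omega=3/8$ the modulus exceeds 0.658, so $X>1.18\,(m/\mu_*)^2$ for small $p$. Moreover, $q\to2M$ and $I_2/I_0\to9/2$, which saturates Eq. (8) at $r=1$.

(ii) Take $n$ dipoles $\pm\mu$, with all $2^n$ configurations equally likely. Join each pair of configurations by two edges with flux $\lambda\pi_x\pi_y/2$ and moments $\pm D$, where $D\le n\mu$. Then $\nabla^*(M\nabla M)=0$, so the off-diagonal blocks drop out of Eq. (S2). The block 11 contributes

$$\frac{s\lambda D^2\sigma^2}{2(\lambda+s)(\lambda+3s)},$$

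which equals $D^2\sigma^2/8$ at $\omega=\lambda/\sqrt3$. The other terms total at most $\langle M^4\rangle/3\le\sigma^4$ in modulus, with $\sigma^2=n\mu^2$. At this frequency,

$$\left|X-\frac{9D^2}{40\mu^2}\right|\le\frac{9n}5.$$

The choice $D=n\mu$ gives the quadratic law. The choice $D^2=n\mu^2\Lambda$, with $1\le\Lambda=\ln(1/\lambda\tau_0)\le n$, gives the logarithmic law. It meets the assumptions of Eq. (6) with $\kappa=3$, by Khintchine's inequality $\|M\|_p\le\mu\sqrt{pn}$ and because $(\Lambda/p)^{p/2}\le e^\Lambda$.

(iii) Take a chain $x=1,\dots,2\ell$ with equal fluxes $c$. Let $M_x=(-1)^xm/2$ for $x\le\ell$ and $M_x=(-1)^xm$ otherwise. Choose $\pi_x=(c/\lambda)\sum_y(1+|M_y/M_x|)$, summed over neighbors, with $c$ fixed by normalization. This ensures $AM=\lambda M$.

Set $M_j=\pm m^2/(\nabla M)_j$, with one sign for the whole chain. Then $|M_j|\le m$ and $M\nabla M=\pm m^2\nabla x$. The $S_0^{01}$ term of Eq. (S3) equals

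$$\pm\frac{2\lambda\omega^2m^2}{(\lambda+s)(\lambda^2+\omega^2)}\,\mathrm{Cov}(M^2,x).$$

Since $\pi_x$ is uniform except at four sites, $\mathrm{Cov}(M^2,x)=m^2[3\ell/16+O(1)]$. All other terms stay bounded, by Eq. (S8). The Cauchy-Schwarz inequality along the chain gives $\mathrm{Var}f\le(2\ell/c)\|\nabla f\|^2$, and $c\simeq\lambda/8\ell$, so $\tau_{max}=O(\ell^2/\lambda)$. At fixed $m$ and $\omega/\lambda$, $|K|$ thus diverges with $\ell$ at the rate allowed by Eq. (7), while Eq. (3) continues to hold.

(iv) Take three equally likely states with $M=0,\pm1$, and all $M_j=0$. Let the rate be 11/24 between $+1$ and $-1$, and 1/12 between 0 and $\pm1$. Then $M$ relaxes with rate 1 and $M^2$ with rate 1/4. Equations (S2) and (S3) give

$$\frac{4G}{\sigma^2}=\frac{W-1}{3(1+3s)},\qquad\frac{4K}{\sigma^2}=\frac1{3(1+s)}\left(W-2\,\frac{1+s^2}{1-s^2}-3\right),$$

$$W=\frac{1-s}{1+s}\left(\frac{1-8s}{1+8s}-2\right).$$

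At low frequencies, $4K/\sigma^2=-2-\tfrac83i\omega-54\omega^2+\dots$, so the loss is enhanced, while $\delta\varepsilon'$ is negative and decreasing. At high frequencies, $4K/\sigma^2=-2i/(3\omega)+11/(4\omega^2)+\dots$, so both $\delta\varepsilon''$ and $\delta\varepsilon'$ are positive. Finally, $|G(\omega)/G(0)|^2=1+198\omega^2+\dots$ at low frequencies and $G\to0$ at high frequencies, which proves that $|\chi_3|$ has a hump.
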